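\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Halt}{\mathrm{Halt}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\se}{\mathsf{e}}
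\newcommand{\sff}{\mathsf{f}}

\begin{document}

\title[Undecidability of spectral gaps for substitution potentials]{Undecidability of the spectral gap for one-dimensional Schr\"odinger operators with substitution potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that no algorithm decides whether the energy $0$ lies in a spectral gap of a one-dimensional discrete Schr\"odinger operator whose potential is generated by a primitive substitution. This holds already for potentials with the two values $0$ and $1/2$. It also holds within a single one-parameter family, whose gapped and gapless phases both contain intervals and whose phase diagram is not computable. Every gap of such an operator can be certified from local patches, but we find that the size of the patches required has no computable bound. The proof shows that the renormalization map of the transfer matrices can simulate a universal counter machine, stably with respect to the initial data.
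\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Whether a given energy belongs to the spectrum is one of the first questions one asks about a Hamiltonian. For non-interacting electrons at the Fermi energy, it is the question whether the system is a band insulator. For a finite matrix with rational entries it is settled by a determinant. For a periodic operator of finite range, Floquet theory reduces it to a decidable question about real zeros of polynomials. At the other extreme, if an operator is known only through its matrix elements, then its spectrum cannot even be approximated with two-sided error control \cite{BCHNS}, although one-sided bounds are available \cite{CRH}.

Operators of finite local complexity, such as the tight-binding models of quasicrystals, lie between these cases. Hege, Moscolari and Teufel \cite{HMT} showed that their spectra can be computed from local patches. For a self-adjoint operator $H$ of finite range, let $\varepsilon_L$ be the least singular value among the rectangular sections of $H$ over all patches of size $L$. Then, with an explicit constant $C$,
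\begin{equation}\label{eq:HMT}
\varepsilon_L-\frac CL\;\le\; d(0,\Spec(H))\;\le\;\varepsilon_L .
\end{equation}
One-dimensional bounds of this kind are due to Chandler-Wilde, Chonchaiya and Lindner \cite{CCL}, and there are now extensions to discrete groups and to doubling spaces \cite{CLS,Wittig}.

By \eqref{eq:HMT}, every gap has a finite certificate, namely a patch size $L$ with $\varepsilon_L>C/L$. As long as no certificate has been found, however, one does not know whether there is no gap or whether $L$ is still too small. We ask whether some method always gives an answer.

One cannot expect this if the patches are supplied by an arbitrary program, which may itself be waiting for a machine to halt. The question is of interest for potentials with a rigid finite description. The standard ones are generated by primitive substitutions, and they are among the main examples in \cite{HMT}. For these, there are good reasons to hope for a positive answer. If the substitution has constant length, then a finite automaton produces the potential, and its first-order properties are decidable \cite{BHMV}. Moreover, the transfer matrices obey an exact finite-dimensional recursion, the trace map, which has led to a detailed description of the spectrum in examples such as the Fibonacci chain \cite{KKT,Suto}. We show that the answer is nevertheless negative. The terms in the following statement are recalled in Section~\ref{sec:def}.

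\begin{theorem}\label{thm:family}
There are a primitive aperiodic substitution $\tau$ of constant length on a finite alphabet $\cB$, functions $f_0:\cB\to\{0,\frac12\}$ and $f_1:\cB\to\{-1,0,1\}$, and a complete recursively enumerable set $\Halt$ of positive integers with the following property. For a sequence $\omega$ in the subshift of $\tau$, define $H_\lambda$ on $\ell^2(\Z)$ by
\[
(H_\lambda\psi)(x)=-\psi(x+1)-\psi(x-1)+\bigl(f_0(\omega_x)+\lambda f_1(\omega_x)\bigr)\psi(x).
\]
Then for all $n\ge1$ and all real $\lambda$ with $|2^n\lambda-1|<\frac1{32}$,
\[
0\notin\Spec(H_\lambda)\quad\Longleftrightarrow\quad n\in\Halt .
\]
\end{theorem}

Thus the search for a certificate cannot be improved to a decision procedure, even for a single particle on a line with nearest-neighbor hopping. If the substitution is part of the input, two potential values suffice, and they can be arbitrarily small (Theorem~\ref{thm:two}).

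Undecidability of spectral gaps is known for interacting systems. Cubitt, P\'erez-Garc\'ia and Wolf \cite{CPW} proved it for translation-invariant spin systems in two dimensions. Later work treats spin chains \cite{BCLP}, phase diagrams \cite{BCW} and the bulk gap \cite{Xu}. These constructions store the history of a computation in the ground state of a many-body Hamiltonian. In our setting there is no interaction, and translation invariance, which would make the problem decidable, is replaced by substitution order. The computation is carried out by the solutions of a three-term recurrence. Unlike the construction of \cite{BCLP}, whose undecidability is destroyed by certain arbitrarily small perturbations \cite{CL}, ours tolerates a fixed relative error in the coupling constant. For one-particle operators there are also sharp lower bounds for computing spectral types when the potential is given by its values or by source code \cite{CC}. We are not aware of an earlier undecidability result for gaps of one-dimensional substitution Hamiltonians.

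The proof starts from the transfer matrices of the level-$t$ words of a substitution. These matrices at level $t+1$ are fixed products of those at level $t$, and we use $t$ as the time of a computation. Two matrices close to the identity serve as counters: distance about $2^{-m}$ from the identity represents the number $m$. Further matrices form a finite control. While the machine runs, the transfer matrices of arbitrarily long words grow too slowly for $0$ to lie in a gap. When it halts, they jump to a ping-pong configuration, and a gap opens.

Simulations of machines by low-dimensional dynamics go back to Conway \cite{Conway} and Moore \cite{Moore}, and there are robust analytic versions \cite{KM,GCB}. Undecidability is also known for the set of \emph{all} products of given matrices \cite{BT}. In our situation the dynamics is a single deterministic word map on a power of $\SL_2(\R)$, which raises two difficulties. First, word maps have no conditional branches. We obtain them from an approximation theorem in the spirit of Maurer and Rhodes \cite{MR}, with enough exact interpolation to make the errors summable. Second, no matrix may stay exactly constant, since all of them must grow after the machine halts. The constants used by the program are therefore perturbed at every step. We restore them by a contraction based on the local rigidity, in the sense of Weil \cite{Weil}, of $\SL_2(\Z[\frac12])$.

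\section{Definitions of computational problems}\label{sec:def}

All computational problems in this paper have finite inputs, and algorithms are Turing machines. A recursively enumerable set is \emph{complete} if every recursively enumerable set reduces to it by a computable map. Such a set is undecidable, and its complement is not recursively enumerable.

\begin{definition}
A \emph{substitution} $\tau$ on a finite alphabet $\cB$ assigns a nonempty word to each letter and acts on words by concatenation. It has \emph{constant length} $\ell\geq2$ if all the words $\tau(a)$ have length $\ell$. It is \emph{primitive} if, for some $t$, every $\tau^t(a)$ contains every letter. Subwords of the words $\tau^t(a)$ are called \emph{legal}. The \emph{subshift} $\Omega_\tau\subseteq\cB^\Z$ consists of the sequences all of whose finite subwords are legal.

We call $\tau$ \emph{aperiodic} if $\Omega_\tau$ contains no periodic sequence. We say that it is of \emph{Toeplitz type} if every $\omega\in\Omega_\tau$ can be made periodic by changing it on a periodic set of arbitrarily small density.
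\end{definition}

Given a primitive $\tau$, a function $f:\cB\to\R$ and $\omega\in\Omega_\tau$, consider the operator
\[
(H\psi)(x)=-\psi(x+1)-\psi(x-1)+f(\omega_x)\psi(x)
\]
on $\ell^2(\Z)$. Since $\Omega_\tau$ is minimal, the spectrum of $H$ does not depend on $\omega$. We denote it by $\Sigma(\tau,f)$.

\begin{definition}
Let $S\subseteq\mathbb Q$. An instance of the \emph{gap problem with values in $S$} consists of a primitive substitution $\tau$ of constant length and a function $f:\cB\to S$. The question is whether $0\notin\Sigma(\tau,f)$.
\end{definition}

\begin{theorem}\label{thm:two}
For every integer $N\ge2$, the positive instances of the gap problem with values in $\{0,1/N\}$ form a complete recursively enumerable set. The reduction establishing completeness uses only aperiodic substitutions of Toeplitz type.
\end{theorem}

The substitution in Theorem~\ref{thm:family} is of Toeplitz type as well. That theorem has the following consequences for rigorous computation.

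\begin{corollary}\label{cor:main}
Let $H_\lambda$ be as in Theorem~\ref{thm:family}, and put $\Delta_n=d(0,\Spec(H_{2^{-n}}))$.
\begin{enumerate}
\item[(a)] For every computable function $\varphi$ with positive integer values, there is an $n$ with $0<\Delta_n<1/\varphi(n)$. In particular, the patch size at which \eqref{eq:HMT} certifies an existing gap has no computable bound.
\item[(b)] The compact set $\{\lambda\in[0,1]:0\in\Spec(H_\lambda)\}$ cannot be computed with error control in Hausdorff distance.
\item[(c)] For every consistent, recursively axiomatized theory containing Peano arithmetic, there is an $n$ such that $\Delta_n=0$ is true but not provable in the theory.
\end{enumerate}
\end{corollary}

In (c), the assertion $\Delta_n=0$ is understood as the arithmetical statement that no $L$ gives a certificate in \eqref{eq:HMT}. Part (b) contrasts with \cite{HMT}: the spectrum of each $H_\lambda$ with rational $\lambda$ is computable, but the phase diagram of the family is not.

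\begin{remark}
In our instances, the Lyapunov exponent at energy $0$ is positive if $n\in\Halt$ and vanishes otherwise; see Remark~\ref{rem:Lyap}. Hence its positivity is undecidable too.
\end{remark}

\begin{remark}
The stability in Theorem~\ref{thm:family} concerns the coupling constant. It cannot hold in the energy, because aperiodic potentials generated by primitive substitutions have spectrum of Lebesgue measure zero \cite{Lenz}. Our substitution is very large, and we do not estimate its size. We make no claim about the Fibonacci chain, or about the case $N=1$ of Theorem~\ref{thm:two}, in which the transfer matrices lie in a discrete group.
\end{remark}

In Section~\ref{sec:red}, we reduce the spectral statements to Theorem~\ref{thm:sim}, which concerns an endomorphism of a free group. Section~\ref{sec:approx} contains the approximation theorem for word maps, and Section~\ref{sec:restore} the restoration of the constants. We prove Theorem~\ref{thm:sim} in Section~\ref{sec:sim} and deduce the results above in Section~\ref{sec:proofs}. Appendix~\ref{app} contains some elementary facts.

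\section{Reduction to word maps}\label{sec:red}

Let $G=\SL_2(\R)$, with Lie algebra $\g$, and let $\norm{\cdot}$ be the operator norm. We write
\[
\se=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\sff=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
E_+(t)=\exp(t\se),\quad E_-(t)=\exp(t\sff),
\]
and $\Gamma_N=\SL_2(\Z[1/N])$. The group $\Gamma=\Gamma_2$ is dense in $G$ and is generated by $U=E_+(\frac12)$ and $V=E_-(\frac12)$ (Lemma~\ref{lem:gen}). It contains $D=\operatorname{diag}(2,\frac12)$. Commutators are $[a,b]=aba^{-1}b^{-1}$.

The transfer matrices at energy $0$ are
\[
T(y)=\begin{pmatrix}y&-1\\1&0\end{pmatrix},\qquad T_f(a_1\cdots a_k)=T(f(a_1))\cdots T(f(a_k)).
\]
If $H\psi=0$, then $T_f(\omega_1\cdots\omega_k)$ maps $(\psi(k),\psi(k+1))$ to $(\psi(0),\psi(1))$. We use Johnson's theorem \cite{Johnson} in the following form; see \cite{Zhang} for the discrete case.

\begin{theorem}\label{thm:Johnson}
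Let $\tau$ be primitive. Then $0\notin\Sigma(\tau,f)$ if and only if there are $c>0$ and $\beta>1$ such that $\norm{T_f(w)}\ge c\beta^{|w|}$ for all legal words $w$.
\end{theorem}

For a free group $F$ with basis $\cA$, let $\cA^\pm$ consist of the basis elements and their inverses. A \emph{representation} is a homomorphism $\rho:F\to G$. The set $\Halt$ is the one provided by Lemma~\ref{lem:Conway}. The main work of the paper is the proof of the following theorem.

\begin{theorem}\label{thm:sim}
There are a free group $F$ with a finite basis $\cA$, a letter $X_1\in\cA$, an endomorphism $\sigma$ of $F$, matrices $\rho_*(a)\in\Gamma$ for $a\in\cA\setminus\{X_1\}$, a negative power $\epsilon$ of $4$, and a rational $\epsilon'>0$ with the following properties.
\begin{enumerate}
\item[(i)] The reduced words $\sigma(a)$, $a\in\cA^\pm$, have a common length $\ell$ and a common third letter. The word $\sigma(a)$ begins and ends with $a$, and it contains every letter of $\cA^\pm$.
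\item[(ii)] For $n\geq1$, let $\cU_n$ be the open set of representations $\rho$ such that $\norm{\rho(a)-\rho_*(a)}<\epsilon'$ for all $a\in\cA\setminus\{X_1\}$ and
\[
\rho(X_1)=\exp\bigl(\epsilon2^{-n}(\se+y)\bigr)\quad\text{for some }y\in\g\text{ with }\norm y<\tfrac1{32}.
\]
Let $\rho\in\cU_n$. If $n\in\Halt$, there are $t$ and $c>0$ such that $\norm{\rho(\sigma^t(w))}\ge c\,2^{|w|}$ for all reduced words $w$. If $n\notin\Halt$, there is a $C$ such that $\norm{\rho(\sigma^t(a))}\le C4^t$ for all $t$ and all $a\in\cA^\pm$.
\end{enumerate}
\end{theorem}

By (i), no cancellation occurs when $\sigma$ is applied letter by letter to a reduced word. Thus $\sigma$ is also a primitive substitution on the alphabet $\cA^\pm$, and all its legal words are reduced.

We now replace each letter by a block of lattice sites. For $\ell'\ge1$, let $\cB=\cA^\pm\times\{1,\dots,\ell'\}$ and $\pi(a)=(a,1)\cdots(a,\ell')$. Cut $\pi(\sigma(a))$ into $\ell'$ consecutive pieces of length $\ell$, and define $\tau(a,i)$ to be the $i$-th piece. Then $\tau\circ\pi=\pi\circ\sigma$.

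\begin{proposition}\label{prop:transfer}
The substitution $\tau$ is primitive, aperiodic and of Toeplitz type. Suppose that $\rho\in\cU_n$ and $f:\cB\to\R$ satisfy $T_f(\pi(a))=\pm\rho(a)$ for all $a\in\cA^\pm$. Then $0\notin\Sigma(\tau,f)$ if and only if $n\in\Halt$.
\end{proposition}

\begin{proof}
The word $\tau^t(a,i)$ is a piece of length $\ell^t$ of $\pi(\sigma^t(a))$. For large $t$ it contains some $\pi(\sigma(b))$, and hence every letter. So $\tau$ is primitive, and its legal words are the subwords of the words $\pi(\sigma^t(a))$. In particular, for every $t$, each $\omega\in\Omega_\tau$ is a concatenation of words $\pi(\sigma^t(a))$. Because of the common third letter, these words agree outside a proportion $(1-1/\ell)^t$ of the positions. Hence $\tau$ is of Toeplitz type.

Some letter $a$ has two different legal successors $b,b'$ in the language of $\sigma$. Otherwise the successor map would be a permutation of $\cA^\pm$, and the words $\sigma(a)$ would have distinct third letters. For every $t$, the word $\pi(\sigma^t(a))$ can therefore be followed by $(b,1)$ and by $(b',1)$. This is impossible in a finite subshift, so the minimal subshift $\Omega_\tau$ contains no periodic sequence.

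Let $n\in\Halt$, and take $t$ from Theorem~\ref{thm:sim}. After deleting boundedly many letters at each end, every legal word of $\tau$ has the form $\pi(\sigma^t(w))$ with $w$ reduced. The transfer matrix of this word is $\pm\rho(\sigma^t(w))$. Thus the transfer matrices grow uniformly exponentially, and Theorem~\ref{thm:Johnson} gives a gap. If $n\notin\Halt$, the legal words $\pi(\sigma^t(a))$ have length $\ell'\ell^t$ and transfer matrices of norm at most $C4^t$. The same theorem gives $0\in\Sigma(\tau,f)$.
\end{proof}

\begin{remark}\label{rem:Lyap}
If $n\notin\Halt$, the decomposition into words $\pi(\sigma^t(a))$ bounds the Lyapunov exponent by $\log(C4^t)/(\ell'\ell^t)$ for every $t$. Hence it vanishes.
\end{remark}

\section{Approximation by words}\label{sec:approx}

In this section, $F$ is the free group on letters $u,v,z_1,\dots,z_k$. For $w\in F$, let $\hat w:G^k\to G$ be the map obtained by substituting $U$ and $V$ for $u$ and $v$. These two letters thus supply constants from $\Gamma$.

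A \emph{box} in $G^k$ is a product of sets $c\exp(\mathcal D)$, where $c\in G$ and $\mathcal D\subseteq\{x\in\g:\norm x\le\frac12\}$ is a closed ball of positive radius. Exponential coordinates identify a box with a convex set, and the map $\Ad:G^k\to\End(\g)^k$ embeds it. Let $B$ be a finite union of boxes whose images under $\Ad$ are pairwise disjoint. A function on $B$ is \emph{smooth} if it extends smoothly to a neighborhood. We write $C^2(B)$ for the Banach algebra obtained by completing $C^\infty(B)$ in the $C^2$ norm.

For a normal subgroup $\cN$ of $F$, let $\overline\cN$ be the closure of $\{\hat w:w\in\cN\}$ in the group of $G$-valued maps with entries in $C^2(B)$. Put
\[
I(\cN)=\{\varphi\in C^\infty(B):\exp(\varphi\xi)\in\overline\cN\text{ for all }\xi\in\g\}.
\]

\begin{lemma}\label{lem:ideal}
Let $\cN$ and $\cN'$ be normal subgroups of $F$.
\begin{enumerate}
\item[(a)] The set $I(\cN)$ is an ideal of $C^\infty(B)$, and $\exp Y\in\overline\cN$ for all $Y\in I(\cN)\otimes\g$.
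\item[(b)] For $w\in\cN$, the entries of $\Ad\hat w-1$ belong to $I(\cN)$.
\item[(c)] We have $I(\cN)I(\cN')\subseteq I([\cN,\cN'])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\mathfrak L(\cN)=\{Y\in C^2(B)\otimes\g:\exp(tY)\in\overline\cN\text{ for all }t\in\R\}.
\]
The Lie product and commutator formulas hold in every Banach algebra. They show that $\mathfrak L(\cN)$ is a closed real subspace and that
\begin{equation}\label{eq:bracket}
[\mathfrak L(\cN),\mathfrak L(\cN')]\subseteq\mathfrak L([\cN,\cN']).
\end{equation}
Since $\Gamma$ is dense, $\overline F$ contains all constant maps. These normalize $\overline\cN$, so $\mathfrak L(\cN)$ is invariant under $\Ad G$. The adjoint representation is absolutely irreducible, and therefore $\Ad G$ spans $\End(\g)$ by Burnside's theorem. It follows that $\mathfrak L(\cN)=A(\cN)\otimes\g$ for a closed subspace $A(\cN)$ of $C^2(B)$, and that $I(\cN)=A(\cN)\cap C^\infty(B)$.

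As $[\se,\sff]\ne0$, the inclusion \eqref{eq:bracket} gives $A(\cN)A(\cN')\subseteq A([\cN,\cN'])$. This proves (c). It also shows that $A(F)$ is an algebra and that $A(\cN)$ is a module over it.

For $w\in\cN$ and $\xi\in\g$,
\[
\exp\bigl(t(\Ad\hat w-1)\xi\bigr)=\lim_{j\to\infty}\bigl(\hat w\,e^{t\xi/j}\,\hat w^{-1}e^{-t\xi/j}\bigr)^j\in\overline\cN ,
\]
which proves (b). In particular, the closed algebra $A(F)$ contains the constants and the entries of all $\Ad z_i$. These functions embed $B$ in a Euclidean space, so polynomials in them are dense in $C^2(B)$ by the Weierstrass theorem. Hence $A(F)=C^2(B)$, and (a) follows.
\end{proof}

We need two kinds of approximation, each of which preserves certain identities exactly.

\begin{proposition}\label{prop:approx}
Let $Y:B\to\g$ be smooth.
\begin{enumerate}
\item[(a)] Suppose that $Y$ vanishes at distinct points $z^1,\dots,z^l\in B\cap\Gamma^k$, where $l\ge2$. Then $\exp Y$ is a $C^2$ limit of maps $\hat w$ such that $w\in[F,F]$ and $\hat w(z^i)=1$ for all $i$.
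\item[(b)] Let $X$ be one of the letters $z_j$, with normal closure $\cN_X$. Suppose that $Y$ vanishes identically on every box that meets $\{X=\pm1\}$. Then $\exp Y$ is a $C^2$ limit of maps $\hat w$ with $w\in[\cN_X,\cN_X]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\cN_i=\{w:\hat w(z^i)=1\}$. This normal subgroup contains $z_jc_j^{-1}$, where $c_j$ is a word in $u,v$ representing the $j$-th coordinate of $z^i$. The entries of the maps $\Ad(z_j\hat c_j^{-1})-1$ have $z^i$ as their only common zero in $B$, and their differentials span the cotangent space there. By Hadamard's lemma and a partition of unity, they generate the ideal $\mathfrak m_i$ of all smooth functions vanishing at $z^i$. Thus $\mathfrak m_i\subseteq I(\cN_i)$. The ideals $\mathfrak m_i$ are distinct and maximal, so
\[
\mathfrak m_1\cap\dots\cap\mathfrak m_l=\mathfrak m_1\cdots\mathfrak m_l\subseteq I\bigl([\cdots[[\cN_1,\cN_2],\cN_3],\dots,\cN_l]\bigr).
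\]
The iterated commutator subgroup is contained in $[F,F]$ and in every $\cN_i$.

(b) The sum $\chi$ of the squares of the entries of $\Ad X-1$ lies in $I([\cN_X,\cN_X])$. It is positive on every box on which $Y$ is not identically zero. Hence $Y$ is the product of $\chi$ and a smooth map.
\end{proof}

A word in $\cN_X$ equals $1$ when $X=1$. A word in $[\cN_X,\cN_X]$ has, in addition, vanishing derivative in $X$ there. Both statements hold for arbitrary values of the other letters, including $u$ and $v$.

\section{Restoration of the constants}\label{sec:restore}

During the simulation, the letters $u,v$ will have only approximately the values $U,V$. In this section we show that they can be corrected, up to conjugation, by a word map. Distances on $G^2$ are measured by the larger of the two operator norms, and $G$ acts on $G^2$ by simultaneous conjugation.

\begin{proposition}\label{prop:restore}
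There are constants $\delta_*,C_*>0$ and words $\theta_1,\theta_2$ of odd length in $u,v$ such that the map $\theta=(\theta_1,\theta_2):G^2\to G^2$ has the following property. If $P\in G^2$ has distance $\delta\le\delta_*$ from $(U,V)$ and $j\ge1$, then there is a $\gamma\in G$ with
\[
\norm{\gamma-1}\le C_*\delta,\qquad d\bigl(\gamma^{-1}\theta^j(P)\gamma,\,(U,V)\bigr)\le2^{-j}\delta .
\]
\end{proposition}

\begin{proof}
For $s\in\R^3$, put
\[
U_s=UE_-(s_1),\qquad V_s=E_-(\tfrac12+s_3)E_+(s_2).
\]
Call a word $r$ in $u,v$ a \emph{relator} if $r(U,V)=1$, and let $\dot r\in\Hom(\R^3,\g)$ be the derivative of $s\mapsto r(U_s,V_s)$ at $0$.

We first show that the maps $\dot r$ have no common nonzero null vector. Suppose that they all vanish on $\dot s$. We have $DUD^{-1}=U^4$, and $D$ is a word in $U,V$. Therefore $\tr U_s$ and $\tr U_s^4$ have the same derivative in the direction $\dot s$. But $\tr W^4=t^4-4t^2+2$ for $W\in G$ of trace $t$, and this polynomial has derivative $16$ at $t=2$. Hence $\tr U_s=2+s_1/2$ has derivative zero, which means $\dot s_1=0$. In the same way, $D^{-1}VD=V^4$ gives $\dot s_2=0$. On the line $s_1=s_2=0$, the matrix $W=U_s^{-4}V_s^2$ has trace $t=-4s_3$. By the Cayley--Hamilton theorem,
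\[
W^4=(t^3-2t)W-(t^2-1).
\]
So $(u^{-4}v^2)^4$ is a relator with derivative $8\dot s_3\,U^{-4}V^2$, and $\dot s_3=0$.

All relators equal $1$ on the conjugacy class of $(U,V)$, which has dimension three. By what we have just shown, $s\mapsto(U_s,V_s)$ is transversal to this class. Thus
\begin{equation}\label{eq:slice}
(\gamma,s)\longmapsto\gamma\,(U_s,V_s)\,\gamma^{-1}
\end{equation}
is a local diffeomorphism onto a neighborhood of $(U,V)$ in $G^2$.

Products and conjugates of relators are relators. The maps $\dot r$ therefore form a module over the ring generated by $\Ad\Gamma$. This ring contains $\Z[\frac12]$ by Lemma~\ref{lem:gain}, so it is dense in $\End(\g)$ by Burnside's theorem. The closure of the module is then an $\End(\g)$-submodule of $\Hom(\R^3,\g)$ without a common null vector. Hence it is all of $\Hom(\R^3,\g)$.

We can consequently choose relators $r_1,r_2$ such that, for $\theta_1=ur_1^2$ and $\theta_2=vr_2^2$, the derivative of $s\mapsto\theta(U_s,V_s)$ at $0$ is as small as we wish. Also $\theta(U,V)=(U,V)$. Write $P$ in the form \eqref{eq:slice}. Then $\norm{\gamma-1}+|s|\le C\delta$, with $C$ independent of $\theta$. For a suitable choice of $r_1,r_2$ and small $\delta$, the pair $\gamma^{-1}\theta(P)\gamma=\theta(U_s,V_s)$ is within $\delta/2$ of $(U,V)$. Iterating gives conjugators $\gamma_1,\dots,\gamma_j$ with $\norm{\gamma_i-1}\le C2^{1-i}\delta$. Their product has the required properties.
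\end{proof}

\section{Simulation of a counter machine}\label{sec:sim}

In this section we prove Theorem~\ref{thm:sim}.

\subsection{The machine}

Lemma~\ref{lem:Conway} provides a map $\zeta$ on the positive integers, of the form
\[
\zeta(pk+r)=A_rk+B_r\qquad(0\le r<p),
\]
with integers $A_r\ge1$ and $B_r\ge0$. The set $\Halt$ consists of the integers whose orbit contains $1$. We compute $\zeta$ with two registers, both of which keep moving.

A \emph{configuration} is a triple $(q,m_1,m_2)$ consisting of a state $q\in\{*,0,\dots,p-1\}$ and two integer \emph{levels}. Define rates $d(q)=(d_1(q),d_2(q))$ by
\[
d(*)=(-p,1),\qquad d(r)=(A_r,-1).
\]
The machine halts at $(*,1,0)$. Any other configuration $(q,m_1,m_2)$ has the successor $(q,m_1+d_1(q),m_2+d_2(q))$, with the following exceptions for $0\le r<p$:
\[
(*,r,m_2)\mapsto(r,B_r-2A_r,m_2+1),\qquad (r,m_1,0)\mapsto(*,m_1+A_r,0).
\]
For $n=pk+r\geq2$, the run from $(*,n,0)$ passes through
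\[
(*,r,k),\quad(r,B_r-2A_r,k+1),\quad(r,B_r+(k-1)A_r,0),\quad(*,\zeta(n),0).
\]
Hence it halts if and only if $n\in\Halt$.

Let $K$ be the largest of the numbers $p$, $2A_r$ and $B_r$. Along these runs the levels are at least $-K$, and they change by at most $2K$ in one step. Call register $i$ \emph{visible} if $m_i\le K$, and \emph{deep} otherwise. The level of a deep register always changes by $d_i(q)$. The new state and the new levels of the visible registers depend only on $q$ and on the visible levels. If both registers are deep, the state does not change.

Put $\mu=2^{-m_1}+2^{-m_2}$ and $M=2^{K+1}$, so that $\mu\le M$. A \emph{phase} is a maximal time interval on which the state is constant. During a phase both levels are strictly monotone, so the sum of $\mu$ over a phase is at most $2M$. Register $1$ is visible at the end of each phase with state $*$, and register $2$ at the end of each other phase. The two kinds of phases alternate. Therefore
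\begin{equation}\label{eq:musum}
\sum_{t\in J}\mu_t\le4M
\end{equation}
for every time interval $J$ on which a given register stays deep.

\subsection{Construction of the substitution}

For every state $q$ and $i=1,2$, Lemma~\ref{lem:gain} gives finitely many $g_{iq\nu}\in\Gamma$ and signs such that
\begin{equation}\label{eq:gain}
1+\sum_\nu\pm(\Ad g_{iq\nu}-1)=2^{-d_i(q)}\qquad\text{in }\End(\g).
\end{equation}
The basis $\cA$ consists of the \emph{frame letters} $u,v$, the \emph{register letters} $X_1,X_2$, and a \emph{control letter} $s_{iq\nu}$ for each $g_{iq\nu}$. The ideal values of the frame and control letters in state $q$ are
\[
c_q(u)=U,\qquad c_q(v)=V,\qquad
c_q(s_{iq'\nu})=\begin{cases}g_{iq\nu}&\text{if }q'=q,\\1&\text{otherwise.}\end{cases}
\]
With the signs from \eqref{eq:gain}, define
\[
\Lambda_i=X_i\prod_{q,\nu}[s_{iq\nu},X_i]^{\pm1}.
\]
This word equals $1$ when $X_i=1$. If the control letters are within a small distance $\delta$ of their values $c_q$, and $X_i=\exp x$ with $x$ small, then \eqref{eq:gain} and Taylor's formula give
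\begin{equation}\label{eq:Lambda}
\log\Lambda_i=2^{-d_i(q)}x+O\bigl(\norm x(\norm x+\delta)\bigr).
\end{equation}
We also fix the ping-pong matrices $S_a$, $a\in\cA$, of Lemma~\ref{lem:pingpong}.

Let $\epsilon$ be a small negative power of $4$, to be fixed at the end. From now on, $C$ and the constants in $O(\cdot)$ do not depend on $\epsilon$, on the words chosen in terms of $\epsilon$, or on the configuration.

\begin{definition}
A representation $\rho$ \emph{encodes} $(q,m_1,m_2)$ with errors $(\delta,\eta_1,\eta_2)$ if $\delta$ is the maximum of $\norm{\rho(a)-c_q(a)}$ over the frame and control letters, and
\[
\rho(X_i)=\exp\bigl(\epsilon2^{-m_i}(\se+y_i)\bigr),\qquad y_i\in\g,\quad\norm{y_i}=\eta_i .
\]
\end{definition}

\subsubsection*{Boxes and targets}
We apply Section~\ref{sec:approx}, with the control and register letters as the variables $z_j$. For $|m|\le K$, put
\begin{align*}
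R_m&=\exp\{\epsilon2^{-m}(\se+y):y\in\g,\ \norm y\le\tfrac14\},\\
R_\infty&=\exp\{x\in\g:\norm x\le\tfrac58\epsilon2^{-K}\}.
\end{align*}
These sets are pairwise disjoint, and $R_\infty$ contains the encodings of all deep levels with $\eta_i\le\frac14$. For a state $q$ and $\bar m_1,\bar m_2\in\{-K,\dots,K,\infty\}$, the box $(q,\bar m_1,\bar m_2)$ is defined by
\[
X_i\in R_{\bar m_i},\qquad s\in c_q(s)\exp\{\norm x\le r_0\}\quad\text{for every control letter }s.
\]
Since $d_1(q)\ne0$, some $g_{1q\nu}$ differs from $\pm1$. We can therefore fix $r_0$, independently of $\epsilon$, so that all these boxes have disjoint images under $\Ad$. Let $B$ be their union. Let $z^q$ be the point of the box $(q,\infty,\infty)$ at which the control letters have the values $c_q$ and $X_1=X_2=1$.

For $a\in\cA$ we define a smooth \emph{target} $t_a:B\to G$. On the \emph{halting box} $(*,1,0)$, let $t_a=S_a$. Every other box determines a successor state $q'$ and successor levels $m_i'$ for its visible registers. On such a box, let
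\begin{align*}
t_a&=c_{q'}(a)&&\text{for frame and control letters }a,\\
t_{X_i}&=\exp(\epsilon2^{-m_i'}\se)&&\text{if }\bar m_i\ne\infty,\\
t_{X_i}&=\hat\Lambda_i&&\text{if }\bar m_i=\infty .
\end{align*}
The second line discards the error of a visible register.

\subsubsection*{Approximating words}
Put $\Phi^0_{X_i}=\Lambda_i$, and $\Phi_a^0=a$ for the other letters. On each box, $(\hat\Phi_a^0)^{-1}t_a$ is the exponential of a smooth map multiplied by a constant. By the polar decomposition, every constant is a product of two exponentials. We can thus write
\[
(\hat\Phi^0_a)^{-1}t_a=\exp Y_1\exp Y_2\exp Y_3
\]
with smooth maps $Y_1,Y_2,Y_3:B\to\g$. For a frame or control letter, we can take all three to vanish at the points $z^q$, because the state does not change on the box $(q,\infty,\infty)$. For $a=X_i$, we can take them to vanish on all boxes with $\bar m_i=\infty$.

Proposition~\ref{prop:approx} now gives words $\Phi_a=\Phi_a^0\phi_a$, with $\phi_a\in[F,F]$, such that $\hat\Phi_a$ is arbitrarily close to $t_a$ in $C^2(B)$. Moreover, $\hat\Phi_a(z^q)=t_a(z^q)$ for frame and control letters, and $\phi_{X_i}\in[\cN_{X_i},\cN_{X_i}]$.

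For a point $z$ in a box with state $q$, write $X_i=\exp x_i$, and let $\delta(z)$ be the largest distance of a control coordinate from its value $c_q$. We choose the approximation so close that, outside the halting box,
\begin{align}
\norm{\hat\Phi_a-t_a}&\le\epsilon\bigl(\delta(z)+\norm{x_1}+\norm{x_2}\bigr)&&\text{for frame and control letters},\label{eq:E1}\\
\norm{\hat\Phi_{X_i}-t_{X_i}}&\le\epsilon^2&&\text{if }\bar m_i\ne\infty,\label{eq:E2}\\
\norm{\hat\phi_{X_i}-1}&\le\norm{x_i}^2&&\text{if }\bar m_i=\infty,\label{eq:E3}
\end{align}
and so that $\norm{\hat\Phi_a-S_a}\le\epsilon$ on the halting box. On the boxes $(q,\infty,\infty)$, the bound \eqref{eq:E1} follows from the exact value at $z^q$ and the smallness of the first derivatives. On the other boxes, its right-hand side is bounded away from zero. The bound \eqref{eq:E3} follows from the smallness of the second derivatives, since $\hat\phi_{X_i}-1$ vanishes to second order at $x_i=0$.

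\subsubsection*{Restoring the frame}
The words $\Phi_a$ may be very sensitive to the values of $u$ and $v$. However, there is a number $L=L(\epsilon)$ with the following property. If $(U,V)$ is replaced by a pair at distance $\delta\le\delta_*$, then on $B$ each $\Phi_a$ changes by at most $L\delta$, and $\phi_{X_i}$ changes by at most $L\delta\norm{x_i}$. The second bound holds because $\phi_{X_i}\in\cN_{X_i}$. Choose $j\geq1$ with
\begin{equation}\label{eq:j}
2^{-j}L\le\epsilon^2 .
\end{equation}
Let $\tilde\Phi_a$ be the reduced word obtained from $\Phi_a$ by substituting the two components of $\theta^j(u,v)$ for $u$ and $v$. It has odd length, because $\Phi^0_a$, $\theta_1$ and $\theta_2$ do, and $\phi_a\in[F,F]$.

\subsubsection*{Preventing cancellation}
It remains to arrange property (i) of Theorem~\ref{thm:sim}. We do so by inserting factors that are close to the identity. Let $Z=[X_1,X_2]$ and $Z_h=hZh^{-1}$. For each $b\in\cA^\pm$, fix independently of $\epsilon$ a reduced word $h_b$ that begins with $b$, has $u$ as its third and its last letter, and contains every letter of $\cA$. For $a\in\cA$, define
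\begin{equation}\label{eq:sigma}
\sigma(a)=Z_{h_a}\,Z_{b_1}\,Z_h\,Z_{b_2}\;\tilde\Phi_a\;Z_{b_3}\,Z_{h_{a^{-1}}}.
\end{equation}
Here $h$ is a nonempty prefix of the infinite word $u^{-4}v^2u^{-4}v^2\cdots$, and $b_1,b_2,b_3\in\{u^{\pm1},v^{\pm1}\}$. These choices may depend on $a$.

Each factor in \eqref{eq:sigma} is reduced as written. To prevent cancellation between neighboring factors, each $b_i$ has to avoid at most two of its four possible values. By varying the length of $h$, we can give $\sigma(a)$ any sufficiently large odd length, and we choose the same length for all $a$. For every $b\in\cA^\pm$, the word $\sigma(b)$ then begins with $h_bZh_b^{-1}$ and ends with $b$. This proves (i).

The inserted factors are small regardless of the length of $h$. Indeed, if the frame letters are close to $U,V$, then $u^{-4}v^2$ is a bounded matrix with trace close to $0$, so its powers are uniformly bounded. Thus all the conjugating words in \eqref{eq:sigma} have uniformly bounded values. Since $Z=1$ whenever $X_1=1$ or $X_2=1$, each inserted factor is
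\begin{equation}\label{eq:wrapper}
1+O(\norm{x_1}\norm{x_2}).
\end{equation}

\subsection{The error in one step}

\begin{proposition}\label{prop:step}
There are constants $C_1,\delta_1>0$ such that the following holds for all sufficiently small $\epsilon$. Suppose that $\rho$ encodes a configuration occurring in a run from some $(*,n,0)$, with errors $\delta\le\delta_1$ and $\eta_1,\eta_2\le\frac18$. Then there is a $\gamma\in G$ with $\norm{\gamma-1}\le C_1\delta$ such that $\rho'=\gamma^{-1}(\rho\circ\sigma)\gamma$ has the following properties.

If the configuration is $(*,1,0)$, then $\norm{\rho'(a)-S_a}\le C_1\epsilon$ for all $a\in\cA$. Otherwise $\rho'$ encodes the successor, with errors
\begin{align}
\delta'&\le C_1\epsilon(\delta+\mu),\label{eq:S1}\\
\eta_i'&\le C_1\epsilon&&\text{if register $i$ was visible},\label{eq:S2}\\
\eta_i'&\le\eta_i+C_1(\delta+\epsilon\mu)&&\text{if register $i$ was deep}.\label{eq:S3}
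\end{align}
\end{proposition}

\begin{proof}
Take $\gamma$ from Proposition~\ref{prop:restore}, applied to $P=(\rho(u),\rho(v))$ and the number $j$ in \eqref{eq:j}. Put $\bar\rho=\gamma^{-1}\rho\gamma$, so that $\rho'=\bar\rho\circ\sigma$. The representation $\bar\rho$ encodes the same configuration with errors at most $C\delta$ and $\eta_i+C\delta$. If $\delta_1$ is small, independently of $\epsilon$, its control and register values form a point $z$ in the box of this configuration. At this point $\norm{x_i}\le\frac54\epsilon2^{-m_i}$.

The pair $\theta^j(\bar\rho(u),\bar\rho(v))$ is within $2^{-j}\delta$ of $(U,V)$. By \eqref{eq:j},
\begin{equation}\label{eq:frame}
\norm{\bar\rho(\tilde\Phi_a)-\hat\Phi_a(z)}\le\epsilon^2\delta ,
\end{equation}
and the corresponding change in $\phi_{X_i}$ is at most $\epsilon^2\delta\norm{x_i}$. By \eqref{eq:wrapper}, the inserted factors are
\begin{equation}\label{eq:wrapper2}
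1+O(\epsilon^22^{-m_1-m_2})=1+O(\epsilon^2\mu).
\end{equation}
The assertion for the halting configuration follows. For any other configuration, \eqref{eq:E1}, \eqref{eq:frame} and \eqref{eq:wrapper2} give \eqref{eq:S1}.

If register $i$ is visible, then \eqref{eq:E2}, \eqref{eq:frame} and \eqref{eq:wrapper2} give
\[
\log\rho'(X_i)=\epsilon2^{-m_i'}\se+O(\epsilon^2).
\]
Since $|m_i'|\le2K$, this proves \eqref{eq:S2}.

Now let register $i$ be deep, and let $i'$ be the other index. The word $\Lambda_i$ contains no frame letters, so the substitution of $\theta^j(u,v)$ does not affect it. From \eqref{eq:Lambda}, \eqref{eq:E3} and \eqref{eq:wrapper} we obtain
\[
\log\rho'(X_i)=2^{-d_i(q)}x_i+O\Bigl(\norm{x_i}\bigl(\norm{x_i}+\delta+\norm{x_{i'}}\bigr)\Bigr).
\]
Here $x_i=\epsilon2^{-m_i}(\se+\bar y_i)$ with $\norm{\bar y_i}\le\eta_i+C\delta$, and $m_i'=m_i+d_i(q)$. Dividing by $\epsilon2^{-m_i'}$ gives \eqref{eq:S3}.
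\end{proof}

\subsection{Proof that the errors stay small}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Property (i) was shown above. Put $\kappa=C_1\epsilon$. Fix $\epsilon$ so small that Proposition~\ref{prop:step} applies, that Lemma~\ref{lem:pingpong} applies to representations within $\kappa$ of the matrices $S_a$, and that
\[
\kappa\le\tfrac1{32},\qquad2\kappa M\le\delta_1,\qquad(12C_1+4)\kappa M\le\tfrac3{32}.
\]
Let $\rho_*(a)=c_*(a)$ for frame and control letters, and $\rho_*(X_2)=E_+(\epsilon)$. These matrices lie in $\Gamma$. Choose $\epsilon'$, independently of $n$, so that every $\rho\in\cU_n$ encodes $(*,n,0)$ with errors $\delta\le\kappa$ and $\eta_1,\eta_2\le\frac1{32}$.

Starting from $\rho_0=\rho$, define $\rho_{t+1}=\gamma_t^{-1}(\rho_t\circ\sigma)\gamma_t$ by Proposition~\ref{prop:step}. We claim that, up to the halting time if there is one, $\rho_t$ encodes the configuration at time $t$ with errors
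\begin{equation}\label{eq:claim}
\delta^{(t)}\le2\kappa M,\qquad\eta_i^{(t)}\le\tfrac18 .
\end{equation}
Assume this up to time $t$, and suppose that the machine does not halt at time $t$. By \eqref{eq:S1},
\[
\delta^{(t+1)}\le\kappa(2\kappa M+M)\le2\kappa M.
\]
If register $i$ is visible at time $t$, then $\eta_i^{(t+1)}\le\kappa$. Otherwise, let $J=[t_0,t]$ be the longest interval ending at $t$ on which it is deep. Either $t_0=0$, or the register was visible at time $t_0-1$. In both cases $\eta_i^{(t_0)}\le\frac1{32}$. Summing \eqref{eq:S1} and using \eqref{eq:musum}, we find
\[
\sum_{t'\in J}\delta^{(t')}\le2\kappa M+\kappa\sum_{t'\in J}\delta^{(t')}+4\kappa M,
\qquad\text{so}\qquad\sum_{t'\in J}\delta^{(t')}\le12\kappa M.
\]
Summing \eqref{eq:S3} now gives
\[
\eta_i^{(t+1)}\le\tfrac1{32}+12C_1\kappa M+4\kappa M\le\tfrac18 .
\]
This proves \eqref{eq:claim}.

By construction,
\[
\rho\circ\sigma^t=(\gamma_0\cdots\gamma_{t-1})\,\rho_t\,(\gamma_0\cdots\gamma_{t-1})^{-1},\qquad\norm{\gamma_t}=\norm{\gamma_t^{-1}}\le2 .
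\]
If $n\notin\Halt$, then \eqref{eq:claim} holds for all $t$. The matrices $\rho_t(a)$ are therefore bounded, and $\norm{\rho(\sigma^t(a))}\le C4^t$. If $n\in\Halt$, let $t-1$ be the halting time. Then $\rho_t$ is within $\kappa$ of the matrices $S_a$. Lemma~\ref{lem:pingpong} gives $\norm{\rho(\sigma^t(w))}\ge4^{-t}2^{|w|}$ for all reduced words $w$.
\end{proof}

\section{Undecidability of the gap problem}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Write $\epsilon=4^{-k}$. Let $\rho^\lambda(a)=\rho_*(a)$ for $a\in\cA\setminus\{X_1\}$, and let $\rho^\lambda(X_1)=E_+(\epsilon\lambda)$. Then $\rho^\lambda\in\cU_n$ whenever $|2^n\lambda-1|<\frac1{32}$. Moreover,
\[
\rho^\lambda(X_1^{\pm1})=D^{-k}E_+(\pm\lambda)D^k=-D^{-k}\,T(\pm\lambda)\,T(0)\,D^k .
\]
By Lemma~\ref{lem:gen}, each of the matrices $D^{\pm k}$ and $\rho_*(a)^{\pm1}$ is, up to sign, a product of matrices $T(0)$ and $T(\frac12)$ of any sufficiently large length. We can therefore write all the matrices $\rho^\lambda(a)$, $a\in\cA^\pm$, up to sign as products of the same number $\ell'$ of factors $T(y)$. Each $y$ is $0$ or $\frac12$, independently of $\lambda$, except for one value $\pm\lambda$ in the product for $X_1^{\pm1}$. These values define a function $f_0+\lambda f_1$ on $\cA^\pm\times\{1,\dots,\ell'\}$, and Proposition~\ref{prop:transfer} applies.
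\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The legal words of a given length can be listed from $\tau$. Hence $\varepsilon_L$ in \eqref{eq:HMT} is the minimum of finitely many singular values of computable rational matrices. It follows that $d(0,\Sigma(\tau,f))$ can be computed to any accuracy, and that the positive instances are recursively enumerable.

For completeness, let $n$ be given. The group $\Gamma_N$ is dense, and $\cU_n$ is a nonempty open set defined by strict inequalities between computable functions. A search therefore finds a representation $\rho\in\cU_n$ with values in $\Gamma_N$. By Lemma~\ref{lem:gen}, a second search expresses all the matrices $\rho(a)$, $a\in\cA^\pm$, up to sign as products of $T(0)$ and $T(1/N)$ of a common length. Proposition~\ref{prop:transfer} turns these products into an aperiodic instance of Toeplitz type, which is positive if and only if $n\in\Halt$.
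\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Otherwise, computing $\Delta_n$ with error less than $1/(3\varphi(n))$ would decide whether $n\in\Halt$. A computable bound on the patch size would decide this as well.

(b) The set contains $2^{-n}$ if $n\notin\Halt$. If $n\in\Halt$, its distance from $2^{-n}$ is at least $2^{-n-5}$. An approximation with error $2^{-n-7}$ would distinguish the two cases.

(c) If $n\in\Halt$, then a certificate exists and can be verified in Peano arithmetic. A consistent theory of the given kind therefore does not prove $\Delta_n=0$. If it proved $\Delta_n=0$ for every $n\notin\Halt$, then listing its proofs would enumerate the complement of $\Halt$, which is impossible.
\end{proof}

\appendix
\section{Elementary lemmas}\label{app}

\begin{lemma}\label{lem:gen}
Let $N\ge2$. The group $\Gamma_N$ is dense in $G$ and is generated by $E_+(1/N)$ and $E_-(1/N)$. Up to sign, each of its elements is a product of matrices $T(0)$ and $T(1/N)$ of any sufficiently large length.
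\end{lemma}

\begin{proof}
Put $W(t)=E_+(t)E_-(-1/t)E_+(t)$. The group generated by $E_+(1/N)$ and $E_-(1/N)$ contains $W(N)W(-1)=\operatorname{diag}(N,1/N)$. By conjugation, it contains all $E_\pm(t)$ with $t\in\Z[1/N]$. These matrices generate $\Gamma_N$, since $\Z[1/N]$ is Euclidean. They are dense in the real elementary subgroups, which generate $G$.

Now work modulo sign, and put $J=T(0)$. We have $J^2=-1$ and $T(y)=E_+(y)J$. The monoid generated by $T(0)$ and $T(1/N)$ thus contains $E_+(1/N)$. It also contains $T(1)=E_+(1/N)^NJ$, as a product of $2N+1$ factors. The relation $T(1)^3=-1$ shows that it contains $E_+(-1/N)$. Since $JE_+(t)J^{-1}=E_-(-t)$, the monoid is all of $\Gamma_N$. The identity is a product of two factors and also of $3(2N+1)$ factors, hence of any sufficiently large number of factors.
\end{proof}

\begin{lemma}\label{lem:gain}
The additive subgroup $\mathcal R$ of $\End(\g)$ generated by the maps $\Ad g-1$, $g\in\Gamma$, contains all scalars in $\Z[\frac12]$.
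\end{lemma}

\begin{proof}
The group $\mathcal R$ is closed under multiplication, because
\[
(\Ad g-1)(\Ad h-1)=(\Ad gh-1)-(\Ad g-1)-(\Ad h-1).
\]
For $t\in\Z[\frac12]$, it contains $\Ad E_+(t)-\Ad E_+(-t)=2t\ad\se$, and likewise $2t\ad\sff$. It therefore contains all $\Z[\frac12]$-multiples of the Casimir operator
\[
(\ad\se\ad\sff-\ad\sff\ad\se)^2+2(\ad\se\ad\sff+\ad\sff\ad\se)=8.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pingpong}
For every finite basis $\cA$ there are matrices $S_a\in G$, $a\in\cA$, such that every representation $\rho$ with all $\rho(a)$ sufficiently close to $S_a$ satisfies $\norm{\rho(w)}\ge2^{|w|}$ for all reduced words $w$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint closed arcs $I_b$, $b\in\cA^\pm$, in the real projective line. Let $S_a$ be a high power of a hyperbolic matrix whose attracting and repelling lines lie in the interiors of $I_a$ and $I_{a^{-1}}$, respectively. Put $S_{a^{-1}}=S_a^{-1}$. Each $S_b$ maps the closure of the complement of $I_{b^{-1}}$ into the interior of $I_b$, and it stretches the vectors on these lines by a factor greater than $2$. These conditions persist under small perturbations. Now apply $\rho(w)$, one letter at a time, to a vector whose line lies in none of the arcs.
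\end{proof}

The last lemma is due to Conway \cite{Conway}. We recall the argument in order to fix the form that we use.

\begin{lemma}\label{lem:Conway}
There are an integer $p\ge2$ and integers $A_r\ge1$, $B_r\ge0$, for $0\le r<p$, such that $\zeta(pk+r)=A_rk+B_r$ defines a map of the positive integers to themselves and
\[
\Halt=\{n\ge1:\zeta^j(n)=1\text{ for some }j\ge0\}
\]
is a complete recursively enumerable set.
\end{lemma}

\begin{proof}
Take a register machine, with increment instructions and conditional decrement instructions, whose halting set is complete and which clears its registers before halting \cite{Minsky}. Assign distinct primes to the registers and to the non-halting instructions, and let $p$ be their product. Encode a configuration as the prime of the current instruction, multiplied by the register primes raised to the register contents. The halting configuration is then encoded by $1$.

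For $n$ divisible by exactly one instruction prime, let $\zeta(n)$ be the result of carrying out that instruction. For all other $n$, let $\zeta(n)=n$. Then $\zeta(n)=a_rn$, where $r$ is the residue of $n$ modulo $p$, and $a_r$ is a positive rational number whose denominator divides $\gcd(r,p)$. Take $A_r=pa_r$ and $B_r=ra_r$. The encoding of initial configurations reduces the halting set of the machine to $\Halt$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLP} J.~Bausch, T.~S.~Cubitt, A.~Lucia, and D.~P\'erez-Garc\'ia, \emph{Undecidability of the spectral gap in one dimension}, Phys. Rev. X \textbf{10} (2020), 031038.

\bibitem{BCW} J.~Bausch, T.~S.~Cubitt, and J.~D.~Watson, \emph{Uncomputability of phase diagrams}, Nat. Commun. \textbf{12} (2021), 452.

\bibitem{BCHNS} J.~Ben-Artzi, M.~J.~Colbrook, A.~C.~Hansen, O.~Nevanlinna, and M.~Seidel, \emph{Computing spectra -- on the Solvability Complexity Index hierarchy and towers of algorithms}, arXiv:1508.03280.

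\bibitem{BT} V.~D.~Blondel and J.~N.~Tsitsiklis, \emph{The boundedness of all products of a pair of matrices is undecidable}, Systems Control Lett. \textbf{41} (2000), 135--140.

\bibitem{BHMV} V.~Bruy\`ere, G.~Hansel, C.~Michaux, and R.~Villemaire, \emph{Logic and $p$-recognizable sets of integers}, Bull. Belg. Math. Soc. Simon Stevin \textbf{1} (1994), 191--238.

\bibitem{CL} L.~Castilla-Castellano and A.~Lucia, \emph{Instability of the undecidable behavior of the spectral gap in 1D}, arXiv:2607.08686.

\bibitem{CCL} S.~N.~Chandler-Wilde, R.~Chonchaiya, and M.~Lindner, \emph{On spectral inclusion sets and computing the spectra and pseudospectra of bounded linear operators}, J. Spectr. Theory \textbf{14} (2024), 719--804.

\bibitem{CLS} S.~N.~Chandler-Wilde, M.~Lindner, and C.~Seifert, \emph{Localisation of pseudospectra on discrete groups}, arXiv:2607.29354.

\bibitem{CC} M.~J.~Colbrook and G.~Coote, \emph{Sharp computational bounds for spectral types of Schr\"odinger operators}, arXiv:2609.08945.

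\bibitem{CRH} M.~J.~Colbrook, B.~Roman, and A.~C.~Hansen, \emph{How to compute spectra with error control}, Phys. Rev. Lett. \textbf{122} (2019), 250201.

\bibitem{Conway} J.~H.~Conway, \emph{Unpredictable iterations}, Proceedings of the 1972 Number Theory Conference, University of Colorado, Boulder, 1972, pp.~49--52.

\bibitem{CPW} T.~S.~Cubitt, D.~P\'erez-Garc\'ia, and M.~M.~Wolf, \emph{Undecidability of the spectral gap}, Nature \textbf{528} (2015), 207--211.

\bibitem{GCB} D.~S.~Gra\c ca, M.~L.~Campagnolo, and J.~Buescu, \emph{Computability with polynomial differential equations}, Adv. in Appl. Math. \textbf{40} (2008), 330--349.

\bibitem{HMT} P.~Hege, M.~Moscolari, and S.~Teufel, \emph{Computing the spectrum and pseudospectrum of infinite-volume operators from local patches}, arXiv:2403.19055.

\bibitem{Johnson} R.~A.~Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations \textbf{61} (1986), 54--78.

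\bibitem{KKT} M.~Kohmoto, L.~P.~Kadanoff, and C.~Tang, \emph{Localization problem in one dimension: mapping and escape}, Phys. Rev. Lett. \textbf{50} (1983), 1870--1872.

\bibitem{KM} P.~Koiran and C.~Moore, \emph{Closed-form analytic maps in one and two dimensions can simulate universal Turing machines}, Theoret. Comput. Sci. \textbf{210} (1999), 217--223.

\bibitem{Lenz} D.~Lenz, \emph{Singular spectrum of Lebesgue measure zero for one-dimensional quasicrystals}, Comm. Math. Phys. \textbf{227} (2002), 119--130.

\bibitem{MR} W.~D.~Maurer and J.~L.~Rhodes, \emph{A property of finite simple non-abelian groups}, Proc. Amer. Math. Soc. \textbf{16} (1965), 552--554.

\bibitem{Minsky} M.~L.~Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem{Moore} C.~Moore, \emph{Unpredictability and undecidability in dynamical systems}, Phys. Rev. Lett. \textbf{64} (1990), 2354--2357.

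\bibitem{Suto} A.~S\"ut\H{o}, \emph{The spectrum of a quasiperiodic Schr\"odinger operator}, Comm. Math. Phys. \textbf{111} (1987), 409--415.

\bibitem{Weil} A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. (2) \textbf{80} (1964), 149--157.

\bibitem{Wittig} M.~Wittig, \emph{Spectral and pseudospectral approximation of finite-interaction-range operators in doubling metric measure spaces}, arXiv:2608.03526.

\bibitem{Xu} X.~Xu, M.~Sch\"otz, J.~Wang, V.~Magron, I.~Klep, O.~Fawzi, and M.-O.~Renou, \emph{The bulk spectral gap is certifiable from above but uncomputable from below}, arXiv:2606.03836.

\bibitem{Zhang} Z.~Zhang, \emph{Uniform hyperbolicity and its relation with spectral analysis of 1D discrete Schr\"odinger operators}, J. Spectr. Theory \textbf{10} (2020), 1471--1517.

\end{thebibliography}

\end{document}
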